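# Exact relation between the single-particle boson peak, its Grüneisen tensor and the activation energy at soft spots in glasses

Claude

*Autonomous unpublished manuscript*

**Abstract.** The boson peak (BP) of a glass can be resolved atom by atom, and simulations of metallic glasses indicate that its local intensity is, on average, inversely proportional to the local activation energy. Here we derive an asymptotically exact relation between the two for an isolated soft spot in an infinite anharmonic solid, built by repeating an arbitrary stable disordered cell. The lowest saddle of the potential energy landscape (PEL) is fixed by the height, position and area of the BP of one atom, together with the strain derivatives of that area. The only other inputs are the density and the elastic constants, and the relative error vanishes with the peak frequency. Inverse proportionality follows for a spot resting in the lower of two wells. It gives way to a 3/2 power near a mechanical instability and fails for single-well spots. We also prove lower bounds on the activation energy that allow any number of soft directions and extend to hosts with no periodicity.

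## I. Introduction

The low-temperature thermal properties of glasses differ from those of crystals in a way that depends little on chemistry [1]. The vibrational density of states (VDOS) shows a related excess over Debye's $\omega^2$ law, the boson peak. The soft-potential model attributes it to localized anharmonic degrees of freedom coupled to sound waves [2–4], while heterogeneous elasticity theory obtains it from harmonic disorder alone [5]. Computer glasses have since been shown to contain quasilocalized modes, each with a disordered core and an elastic far field [6], and these have been argued to make up the peak itself [7].

A second question is how much the vibrations reveal about the barriers of the PEL. Estimates of activation energies from elastic or vibrational data have a long history [8,9], but they rest on a postulated critical displacement or activation volume. Yang, Wang and Zaccone [10] examined the question atom by atom in Cu–Zr glasses. After spatial averaging and binning, they found that the activation energy $\Delta Q$ follows the reciprocal of the single-particle BP intensity, and that high intensities go with large Grüneisen parameters. Their law is statistical. Its exponent, prefactor and range of validity were not derived.

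The closest theory concerns the frequency of a soft mode and not the height of its peak. Kapteijns, Richard and Lerner [11] expressed low barriers through the expansion coefficients of nonlinear modes, which leads to $\Delta Q\sim\omega^4$. Suda, Lerner and Bouchbinder [12] recently developed this prediction and confirmed it numerically in a mean-field model without phonons. The prefactor in these results requires the anharmonic coefficients as input. Two further ingredients are known. A soft defect in a crystal produces a resonance with an effective mass and a radiative damping [13]. The stiffness of a soft mode responds singularly to strain [11,14], and resonant modes have very large Grüneisen parameters [15].

In this paper we show that these effects combine into a relation from which all microscopic coefficients cancel:

$$\Delta Q\simeq h\,\frac{2\rho\,A_i}{I_i\,\omega_i^4\,\mathcal N[\gamma]}.$$

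Here $I_i$, $\omega_i$ and $A_i$ are the height, position and area of the BP of atom $i$, $\gamma$ is its Grüneisen tensor, and $\rho$ is the density. The quadratic form $\mathcal N$ is fixed by the acoustic branches. The number $h$ lies between $2/3$ and $4/3$ and is itself determined by the strain derivative of $\gamma$. We derive this relation, with an error estimate, for the full many-body landscape, and we establish when the inverse law of Ref. [10] holds. All results are analytical.

## II. Methods

### A. Atomistic model

We consider infinitely many atoms in three dimensions, with positions $\mathbf r_j$, bounded number density, and masses $m_j$ bounded above and below. The energy of the *host* is a sum of smooth, finite-range functions of the relative displacements with uniformly bounded derivatives, as for an embedded-atom potential. The host is in equilibrium at $u=0$, its bond network is connected, and its Hessian $H_0$ is stable:

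$$u^TH_0u\ge c\sum_{\langle jl\rangle}|u_j-u_l|^2\ge c'\Big(\sum_j|u_j|^6\Big)^{1/3}\tag{1}$$

for finitely supported $u$. The second inequality is the Sobolev inequality of a three-dimensional network. We work in the space of finite-energy displacements [16], with scalar product $\langle u,v\rangle=u^TH_0v$.

The host is *periodic* if it repeats one cell. The cell may be arbitrarily large and disordered, such as a quenched simulation box. Periodicity is assumed unless stated otherwise.

A soft spot is created by adding a smooth, translation-invariant energy $\Phi$ on a finite set of atoms, the *core*, with $\Phi'(0)=0$. The total energy $U$, with $U(0)=0$, may be anharmonic everywhere. Its Hessian is $H=H_0+V$, where $V=\Phi''(0)$.

Let $\kappa$ be the lowest eigenvalue of $K=H_0^{-1}H$. We take $0<\kappa<1$, so that $u=0$ is an inherent structure softer than the host. The derivatives of $U$ of orders two to five are bounded by $B$ in a ball $\|u\|\le r_0$. Constants $c$, $C$ and error terms may depend on the host, the set of core atoms and the stated bounds, but not otherwise on $\Phi$.

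The normalized eigenvector $\psi$ is the response of the host to the force

$$f=H_0\psi=-V\psi/(1-\kappa).\tag{2}$$

This force acts only on the core and is *balanced*, meaning $\sum_jf_j=0$. The effective mass of the mode is $M=\sum_jm_j|\psi_j|^2$.

To first order, a macroscopic displacement gradient $\epsilon$ produces in the host a field $u^\epsilon_j=\epsilon\,\mathbf r_j+(\text{periodic part})$, with $H_0u^\epsilon=0$. The elastic dipole $P$ of the mode is defined by $P:\epsilon=f\cdot u^\epsilon$. For any tensor $P$ we put

$$\mathcal N[P]=\Big\langle\sum_{a=1}^3\frac{(\mathbf e_a\cdot P\mathbf n)^2}{v_a^5}\Big\rangle_{\mathbf n},\qquad R=\frac{\mathcal N[P]}{4\pi\rho}.\tag{3}$$

The average is over directions $\mathbf n$, and $v_a$, $\mathbf e_a$ are the sound velocities and polarizations along $\mathbf n$. The form $\mathcal N$ is positive definite.

### B. Single-particle boson peak

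Let $\mathcal G(\omega)$ and $G(\omega)$ be the core blocks of $(H-\omega^2m)^{-1}$ and $(H_0-\omega^2m)^{-1}$. The VDOS $g_i$ of a core atom is defined by

$$m_i\,\mathrm{tr}\,\mathcal G_{ii}(\omega)=\int_0^\infty\frac{g_i(\nu)\,d\nu}{\nu^2-\omega^2},\qquad \mathrm{Im}\,\omega>0.\tag{4}$$

Up to normalization, this is the infinite-volume form of the quantity used in Ref. [10]. We define

$$I_i=\sup_{0<\omega\le\omega_c}\frac{g_i}{\omega^2},\qquad A_i=\int_0^\infty\frac{g_i}{\omega^2}\,d\omega,\qquad \gamma_{ab}=\frac12\frac{\partial\ln A_i}{\partial\epsilon_{ab}},\tag{5}$$

and denote by $\omega_i$ the position of the maximum. The cutoff $\omega_c$ is a sufficiently small fixed frequency that excludes the van Hove singularities of the host. A sharp line of fixed weight has $A_i\propto\omega_i^{-2}$, so $\gamma$ is the Grüneisen tensor of the peak.

### C. Activation energy

We define $\Delta Q$ as the infimum, over all continuous paths from $u=0$ to another stationary point of $U$, of the highest energy on the path. No reaction coordinate is assumed. We call the inherent structure *locally lowest* if $U\ge0$ for $\|u\|\le r_0$.

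Write $u=x\psi+v$ with $v\perp\psi$, and let $K_\perp$ be the restriction of $K$ to such $v$. If $K_\perp\ge c$, then $U$ is uniformly convex in $v$ within a fixed cylinder $|x|\le r_1$, $\|v\|\le r_2$. For $r_1$ small enough, the minimum over $v$ is interior and lies at $v=-\frac12x^2K_\perp^{-1}b+O(x^3)$. Here $b$ is the part of $U'''[\psi,\psi,\cdot]$ orthogonal to $\psi$. The value at this minimum is

$$W(x)=\frac\kappa2x^2+\frac\tau6x^3+\frac\lambda{24}x^4+O(x^5),\tag{6}$$

$$\tau=U'''[\psi^3],\qquad\lambda=U''''[\psi^4]-3\langle b,K_\perp^{-1}b\rangle.\tag{7}$$

The expansion may be differentiated twice. The stationary points of $U$ in the cylinder are those of $W$, and $U\ge W+c$ on the mantle $\|v\|=r_2$.

We call the spot *regular* if $K_\perp$, $\lambda$, $|P|$ and the amplitude $|\psi_i|$ of the observed atom all exceed a fixed positive constant. Its shape parameter is $s=\kappa\lambda/\tau^2$. All asymptotic statements refer to $\kappa\to0$.

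## III. Results and discussion

*Height of the barrier.* We begin with the PEL of a regular spot. Fix $\delta>0$ and suppose first that $s\le3/8-\delta$. Then $|\tau|\ge c\sqrt\kappa$, so $\kappa^2/|\tau|^3=O(\sqrt\kappa)$. With $x=-\kappa t/\tau$, Eq. (6) becomes, for $|t|\le6$,

$$W=\frac{\kappa^3}{\tau^2}\Big[\frac{t^2}2-\frac{t^3}6+\frac{s\,t^4}{24}+O(\sqrt\kappa)\Big].\tag{8}$$

Put $\sigma=\sqrt{1-8s/3}$. On $|t|\le4$ the polynomial is stationary only at $0$ and at $t_*=4/(1+\sigma)$, with curvatures $1$ and $-\sigma t_*/2$. Both points are uniformly nondegenerate. They therefore survive the error term, and no others appear.

Consider the part of the cylinder between $t=-4$ and the saddle. Its interior contains no stationary point except the origin. On its boundary $U$ is at least the saddle energy, since the polynomial exceeds 18 at $t=-4$ and $U\ge W+c$ on the mantle. Every path to another stationary point must reach this boundary, and the path along the valley floor reaches the saddle without rising above it. Hence

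$$\Delta Q=h(s)\frac{\kappa^3}{\tau^2}\,[1+O(\sqrt\kappa)],\qquad h(s)=\frac{4(1+3\sigma)}{3(1+\sigma)^3}.\tag{9}$$

The function $h$ increases from $2/3$ at $s=0$, through $9/8$ at $s=1/3$, to $4/3$ at $s=3/8$. This one-dimensional profile and these values are known [6,11,12]. The argument above shows that, with the relaxed coefficient $\lambda$, they give the lowest saddle of the whole solid.

At $t=6$ the polynomial equals $54(s-1/3)$. A locally lowest spot therefore has $s\ge1/3-O(\sqrt\kappa)$.

Suppose instead that $s\ge3/8+\delta$. The arithmetic–geometric mean inequality gives

$$|\tau x|/2\le\sqrt{3/(8s)}\,(\kappa+\lambda x^2/6).$$

Thus $W'(x)/x\ge c(\kappa+x^2)$ on a fixed interval. The spot is a single well, and $\Delta Q\ge c$ however small $\kappa$ is.

*Height of the boson peak.* The Appendix shows that $G$ continues analytically to a disc about $\omega=0$:

$$G=G_0+i\omega G_1+\omega^2G_2+i\omega^3G_3+\cdots,\tag{10}$$

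with real symmetric coefficients. For balanced $f$ it also gives $G_1f=0$, $f^TG_2f=M$ and $f^TG_3f=R$. For a regular spot, $M$ and $R$ are bounded above and below.

Choose coordinates on the core in which $G_0=1$. Then $f$ is a unit eigenvector of $1+V$ with eigenvalue $\kappa$. Dyson's equation reads $\mathcal G^{-1}=1+V+\Sigma$ with $\Sigma=G^{-1}-1$, and Eq. (10) implies

$$\Sigma=O(\omega),\qquad\Sigma f=O(\omega^2),\qquad f^T\Sigma f=-M\omega^2-iR\omega^3+O(\omega^4).$$

The block of $\mathcal G^{-1}$ orthogonal to $f$ is uniformly invertible for $|\omega|\le\omega_c$, and the off-diagonal block is $O(\omega^2)$. Block inversion gives

$$\mathrm{tr}\,\mathcal G_{ii}=\frac{n(\omega)}{d(\omega)}+e(\omega),\tag{11}$$

$$n=|\psi_i|^2+O(\omega^2),\qquad d=\kappa-M\omega^2-iR\omega^3+O(\omega^4).$$

The functions $n$, $d$ and $e$ are analytic, uniformly bounded, and real on the imaginary axis. On the real axis their real parts are therefore even and their imaginary parts odd. In particular, $\mathrm{Im}\,n=O(\omega^3)$, $\mathrm{Im}\,e=O(\omega)$ and $\mathrm{Im}\,d=-R\omega^3+O(\omega^5)$. Equation (4) then yields

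$$\frac{g_i}{\omega^2}=\frac{2m_i|\psi_i|^2}{\pi}\,\frac{R\omega^2\,[1+O(\kappa+\omega^2)]}{|d(\omega)|^2}+O(1).\tag{12}$$

The real part of $d$ has a single zero, at $\omega_*^2=(\kappa/M)[1+O(\kappa)]$, and $|\mathrm{Re}\,d|\ge M|\omega^2-\omega_*^2|/2$. There are two ranges to consider:

- If $|\omega-\omega_*|>C\omega_*^2$, then $\omega^2/|d|^2\le4/(MC\omega_*^2)^2$.
- If $|\omega-\omega_*|\le C\omega_*^2$, then $\omega^2/|d|^2\le[1+O(\omega_*)]/(R\omega_*^2)^2$, and this value is attained at $\omega_*$.

For large $C$ the second range contains the maximum. Also $A_i=m_i\,\mathrm{tr}\,\mathcal G_{ii}(0)$. Up to factors $1+O(\sqrt\kappa)$,

$$\omega_i^2=\frac\kappa M,\qquad I_i=\frac{2m_i|\psi_i|^2}{\pi R\,\omega_i^4},\qquad A_i=\frac{m_i|\psi_i|^2}{\kappa}.\tag{13}$$

The peak is a Lorentzian of full width $\Gamma=2A_i/(\pi I_i)\propto\omega_i^2$, as in the theory of defect resonances [13]. Its height grows as $\omega_i^{-4}$. Two powers come from the Debye normalization, and two from the weakness of dipole radiation.

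*The inverse law.* Multiplying Eqs. (9) and (13), we obtain for $s\le3/8-\delta$

$$\Delta Q\,I_i=2s\,h(s)\,C_i\,[1+O(\sqrt\kappa)],\qquad C_i=\frac{m_i|\psi_i|^2M^2}{\pi\lambda R}.\tag{14}$$

The coefficient $C_i$ stays bounded above and below as the spot softens. Three regimes follow.

1. **Double well.** At fixed $s<3/8$, $\Delta Q\propto I_i^{-1}$. If the spot rests in the lower well, $1/3\le s<3/8$, then $\Delta Q\,I_i$ lies asymptotically between $\frac34C_i$ and $C_i$.
2. **Mechanical instability.** At fixed $\tau\ne0$ we have $s\propto\kappa$, and $\Delta Q\propto I_i^{-3/2}$.
3. **Single well.** At fixed $s>3/8$, $I_i$ diverges while $\Delta Q\ge c$. A high peak alone does not imply a low barrier.

All three regimes occur. In a harmonic host, fix a balanced $f$ with $P\ne0$, for example opposite forces on two atoms related by a lattice translation. Taking $\Phi$ to be a quartic polynomial in $f\cdot u$ realizes any prescribed $\kappa$, $\tau$ and $\lambda$.

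*Robustness.* One side of the law survives without regularity. Allow any number of soft directions and any anharmonic coefficients, and let $I$ be the largest $I_i$ on the core. Whenever $\Delta Q$ is below a fixed threshold,

$$\Delta Q\ge c\,I^{-3/2}\ \ \text{always},\qquad \Delta Q\ge c\,I^{-1}\ \ \text{if locally lowest}.\tag{15}$$

The examples above show that both exponents are optimal.

Periodicity can also be dropped. Assume only Eq. (1) and that the response of the host to each balanced force on the core is $O((1+|\mathbf r_j|)^{-2})$. This is the far field found in computer glasses [6]. Define the frequency $\omega_1$ of the spot by $\omega_1^2=\min u^THu/u^Tmu$, the minimum being over these responses. Then:

- Equation (15) holds for every spot if the exponents $3/2$ and $1$ are replaced by $12/7$ and $8/7$.
- For any $q>0$, it holds with the original exponents and $q$-dependent constants unless $\omega_1$ lies in an exceptional set. This set is independent of $\Phi$ and fills at most a fraction $q$ of each low-frequency octave.

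To prove these statements we first bound the barrier. Enlarge $B$, if necessary, so that the distances used below do not exceed $r_0$. Along any ray from the origin, at distance $x$, the energy is $\alpha x^2/2+\beta x^3/6+O(x^4)$ with $\alpha\ge\kappa$. Its slope is at least $\kappa x-Bx^2/2$, which is positive for $0<x\le\kappa/B$.

If the structure is locally lowest, we can do better. Positivity at $x=\pm x_0$, with $x_0^2=12\kappa/B$, gives $|\beta|\le3\alpha/x_0+Bx_0/4\le6\alpha/x_0$. For $x\le x_0/6$ the slope is then at least $(\alpha/2-\kappa/18)x\ge4\kappa x/9$.

Integrating these slopes over the two balls, neither of which contains another stationary point, gives

$$\Delta Q\ge\frac{\kappa^3}{3B^2}\ \ \text{always},\qquad\Delta Q\ge\frac{2\kappa^2}{27B}\ \ \text{if locally lowest}.\tag{16}$$

A low barrier thus forces $\kappa$ to be small. It remains to bound $I$ from below.

In the coordinates with $G_0=1$, the symmetric matrix $V$ maps into the subspace of balanced forces. Dyson's equation therefore closes on this subspace, and we restrict all matrices to it. Let $\mu$ be the matrix-valued spectral measure of the static responses $m^{1/2}H_0^{-1}f$ with respect to $m^{-1/2}H_0m^{-1/2}$. With $z=\omega^2$,

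$$G=\int\frac{\nu^4d\mu(\nu)}{\nu^2-z}=1+z\mathsf M+z^2S(z),\qquad S(z)=\int\frac{d\mu(\nu)}{\nu^2-z}.\tag{17}$$

Here $\mathsf M=\int d\mu$ is a fixed positive definite matrix. The lowest eigenvalue of $1+V$ relative to $\mathsf M$ is $\omega_1^2$, which is therefore comparable to $\kappa$.

Take $z=\omega_1^2+i\eta$ with $0<\eta\le\omega_1^2$, and suppose that

$$\omega_1^4\,(1+\|S(z)\|)\le c_1\eta\tag{18}$$

for a small constant $c_1$. Then $\mathcal G^{-1}=1+V-z\mathsf M+O(c_1\eta)$. The inverse of $1+V-z\mathsf M$ has norm $O(1/\eta)$. Its diagonal element along $\mathsf My$, where $y$ is the lowest eigenvector with $y^T\mathsf My=1$, equals $i/\eta$. The error term changes this element by only $O(c_1/\eta)$. Since $\mathrm{Im}\,\mathcal G\ge0$, some core atom has $\mathrm{Im\,tr}\,\mathcal G_{ii}\ge c/\eta$.

On the other hand, Eq. (4) and the bound $g_i\le I\nu^2$ below $\omega_c$ give

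$$m_i\,\mathrm{Im\,tr}\,\mathcal G_{ii}\le I\int_0^\infty\mathrm{Im}\frac{\nu^2}{\nu^2-z}\,d\nu+O(\eta)=\frac\pi2I\,\mathrm{Re}\sqrt z+O(\eta).$$

Comparing the two bounds,

$$I\ge\frac{c}{\eta\,\omega_1}.\tag{19}$$

In a periodic host, Eq. (10) gives $\|S\|=O(1/\omega_1)$. We may take $\eta=C\omega_1^3$, so $I\ge c\kappa^{-2}$. With Eq. (16), this proves Eq. (15).

In a nonperiodic host we first show that $\mathrm{tr}\,\mu([0,\omega])\le C\omega$. Split a static response at radius $1/\omega$. The outer part has squared $\ell^2$ norm $O(\omega)$, and the inner part has $\ell^{6/5}$ norm $O(\omega^{-1/2})$. By Eq. (1), a normalized vibration containing only frequencies below $\omega$ has $\ell^6$ norm $O(\omega)$. Hölder's inequality bounds its overlap with the inner part by $O(\omega^{1/2})$, which proves the claim.

Now let $\omega_1\in[\Omega,2\Omega]$. Summing over octaves, the frequencies $\nu>4\Omega$ contribute $O(1/\Omega)$ to $S$. The rest of $\mu$ has mass $O(\Omega)$ and contributes $O(\Omega/\eta)$. Equation (18) thus holds with $\eta=C\Omega^{5/2}$. This gives $I\ge c\kappa^{-7/4}$, and hence the exponents $12/7$ and $8/7$.

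For the sharper statement we use the weak-$L^1$ bound for the Hilbert transform [17]. Applied to the Poisson average of a finite positive measure $\mu_0$, it shows that, for every $\eta>0$,

$$\Big|\Big\{X:\Big|\int\frac{d\mu_0(Y)}{Y-X-i\eta}\Big|>T\Big\}\Big|\le\frac{C\mu_0(\mathbb R)}{T}.$$

We apply this to finitely many diagonal elements of the low-frequency part of $S$, which determine that matrix by polarization. For each fixed $\eta$, we find $\|S\|\le C/(q\Omega)$ outside a fraction $q$ of the octave, with $C$ independent of $\eta$. Equation (18) then holds with $\eta=C'\Omega^3/q$, so $I\ge cq\,\kappa^{-2}$. This completes the proof.

The argument bounds a Lorentzian average of $g_i$, so it remains informative even if the local spectrum is singular.

*The Grüneisen tensor.* We return to a regular spot in a periodic host, with $s\le3/8-\delta$, and eliminate the microscopic coefficients. Impose a gradient $\theta\epsilon$ with $|\epsilon|=1$. Let dots denote derivatives in $\theta$ at $\theta=0$, and put $p=P:\epsilon$.

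By the implicit function theorem the strained host has a smooth periodic equilibrium, from which we measure $u$. To first order the only residual force is $-\theta Vu^\epsilon$, and Eq. (2) gives $\psi^TVu^\epsilon=-(1-\kappa)p$. Differentiating the equilibrium condition once and twice,

$$\dot u=\frac p\kappa\psi+O(1),\qquad\ddot u=-\frac{p^2}{\kappa^2}\Big(\frac\tau\kappa\psi+K_\perp^{-1}b\Big)+O(\kappa^{-2})\,\psi+O(\kappa^{-1}).\tag{20}$$

The Hessian changes according to

$$\dot K=U'''[\dot u]+O(1),\qquad\ddot K=U''''[\dot u,\dot u]+U'''[\ddot u]+O(\kappa^{-1}).$$

We insert these in the perturbation formulas $\dot\kappa=\langle\psi,\dot K\psi\rangle$ and

$$\ddot\kappa=\langle\psi,\ddot K\psi\rangle-2\big\langle(\dot K\psi)_\perp,(K_\perp-\kappa)^{-1}(\dot K\psi)_\perp\big\rangle.$$

The term $\langle b,K_\perp^{-1}b\rangle$ appears once through $\ddot u$ and twice through the last expression, which reproduces $\lambda$ of Eq. (7). The result is

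$$\dot\kappa=\frac{p\tau}\kappa+O(1),\qquad\ddot\kappa=\frac{p^2}{\kappa^2}\Big(\lambda-\frac{\tau^2}\kappa\Big)+O\Big(\frac{|\tau|}{\kappa^2}\Big).\tag{21}$$

The first relation is the known evolution of a soft mode under strain [11,14].

Separating the lowest eigenvalue in $A_i=m_i\,\mathrm{tr}(H^{-1})_{ii}$ gives $A_i=a/\kappa$. Here $a$ is bounded below and depends smoothly on $K$, because $\kappa$ is isolated. By Eq. (20), the first two derivatives of $\ln a$ are $O(1/\kappa)$ and $O(|\tau|/\kappa^3)$. Writing $\gamma_\epsilon=\frac12\,d\ln A_i/d\theta$, we obtain

$$\gamma_\epsilon=-\frac{p\tau}{2\kappa^2}+O\Big(\frac1\kappa\Big),\qquad\dot\gamma_\epsilon=\frac{p^2\tau^2}{2\kappa^4}(2-s)+O\Big(\frac{|\tau|}{\kappa^3}\Big).\tag{22}$$

Since $\kappa/|\tau|=O(\sqrt\kappa)$, the first relation gives $\gamma=-\tau P/(2\kappa^2)$ with relative error $O(\sqrt\kappa)$. The dipole that couples the spot to static strain is thus the one through which it radiates sound. To this accuracy, Eqs. (3) and (13) give

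$$\mathcal N[\gamma]=\frac{\pi\rho R\,\tau^2}{\kappa^4},\qquad\frac{A_i}{I_i\,\omega_i^4}=\frac{\pi R}{2\kappa}.$$

The ratio of these two expressions isolates $\kappa^3/\tau^2$. Substituting in Eq. (9), we arrive at our main result:

$$\boxed{\;\Delta Q=h(s)\,\frac{2\rho\,A_i}{I_i\,\omega_i^4\,\mathcal N[\gamma]}\,[1+O(\omega_i)],\qquad s=2-\frac{\dot\gamma_\epsilon}{2\gamma_\epsilon^2}+O(\omega_i).\;}\tag{23}$$

The second relation follows from Eq. (22) with $\epsilon$ parallel to $\gamma$. In terms of the linewidth, the first reads $\Delta Q\simeq\pi h\rho\,\Gamma/(\omega_i^4\mathcal N[\gamma])$.

The effective mass, the dipole, the amplitude of the atom and both anharmonic coefficients have dropped out. The barrier is obtained without leaving the basin. If $\dot\gamma_\epsilon$ is not measured, the barrier is still fixed within a factor of two. For a spot in its lower well it is fixed within $\pm9\%$, since then $9/8\le h\le4/3$.

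For rotation-invariant interactions $\gamma$ is symmetric. If the host is also elastically isotropic, the average in Eq. (3) gives

$$\mathcal N[\gamma]=\frac{\gamma_V^2}{v_L^5}+\Big(\frac{2}{15v_L^5}+\frac1{5v_T^5}\Big)\,\hat\gamma:\hat\gamma,\tag{24}$$

where $\gamma_V=\mathrm{tr}\,\gamma/3$ is the usual volume Grüneisen parameter and $\hat\gamma$ is the traceless part. A purely volumetric measurement therefore gives an asymptotic upper bound,

$$\Delta Q\le\frac{8\rho v_L^5A_i}{3I_i\,\omega_i^4\gamma_V^2}.$$

Equations (13) and (22) also relate the peak directly to anharmonicity. For a double well of fixed shape $I_i\propto|\gamma|^{4/3}$, and near an instability $I_i\propto|\gamma|$. Arbitrarily large Grüneisen parameters thus occur as true derivatives within a single basin. These power laws should not be compared directly with the exponential fit of Ref. [10], whose atomic parameter averages over all modes without the weight $\omega^{-2}$.

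A numerical test of Eq. (23) must resolve the width $\Gamma$. With frequency bins of width $\Gamma\ll\Delta\omega\ll\omega_i$, the apparent height is of order $A_i/\Delta\omega\propto\kappa^{-1}$. The apparent exponents in regimes 1 and 2 are then 2 and 3.

## IV. Conclusions

For an isolated soft spot, we have replaced the statistical correlation between BP intensity and activation energy by an asymptotically exact relation with no adjustable parameter, Eq. (23). Inverse proportionality holds for a double well because the barrier falls as $\omega^4$ while radiative damping lets the peak grow as $\omega^{-4}$. The harmonic spectrum alone does not determine the barrier, and its response to strain supplies what is missing. As an inequality, the inverse law extends to degenerate spots that are locally lowest and, for most frequencies, to nonperiodic hosts.

The results have definite limits. The force constants are assumed to equal those of a stable host outside a finite core, so interactions between soft spots are not treated. The equality is proved for periodic hosts, in a frequency range that depends on the cell. For nonperiodic hosts we have only the lower bounds. The result concerns the lowest saddle at a soft spot, and it does not derive the coarse-grained averages over all atoms reported in Ref. [10]. Whether Eq. (23) remains accurate at typical BP frequencies is a question for simulation.

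## Appendix: Low-frequency Green function of a periodic host

Let $D(\mathbf k)$ be the mass-weighted Bloch matrix of $H_0$, with phases attached to the atomic positions. It is entire in $\mathbf k$. By Eq. (1) and connectedness, $D(\mathbf k)\ge c|\mathbf k|^2$ in the Brillouin zone, and the kernel of $D(0)$ consists of the three translations.

The matrix $G$ is a zone integral of $(D-\omega^2)^{-1}$. The region $|\mathbf k|>k_0$ contributes a function analytic in $\omega^2$ near zero. For $|\mathbf k|<k_0$ we eliminate everything except the translations by a Schur complement. The eliminated block again contributes a function analytic in $\omega^2$. For any real force $f$ on the core, what remains of $f^TGf$ is

$$\frac1\rho\int_{|\mathbf k|<k_0}\frac{d^3k}{(2\pi)^3}\,\mathbf a(\mathbf k)^TF(\mathbf k,\omega)^{-1}\mathbf a(-\mathbf k),\tag{A1}$$

$$F=\mathsf A(\mathbf k)-\omega^2+O(|\mathbf k|^3+|\mathbf k|^2|\omega|^2).$$

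No term linear in $\mathbf k$ appears because $D\ge0$. The acoustic tensor $\mathsf A$ has eigenvalues $v_a^2k^2$ and eigenvectors $\mathbf e_a$.

The vector $\mathbf a$ is analytic in $\mathbf k$ and $\omega^2$. It is defined by $\mathbf e\cdot\mathbf a=f\cdot u$, where $u$ is the Bloch wave of mean polarization $\mathbf e$ with the eliminated components relaxed. This wave reduces to $\mathbf e$ at $\mathbf k=0$ and satisfies $H_0u=O(k^2+\omega^2)$. Its term linear in $\mathbf k$ is therefore the force-free field $iu^\epsilon$ with $\epsilon=\mathbf e\otimes\mathbf k$. For balanced $f$,

$$\mathbf a=iP\mathbf k+O(|\mathbf k|^2+|\mathbf k||\omega|^2).\tag{A2}$$

Put $\mathbf k=t\mathbf n$ and write $\int d^3k=\frac12\int d\mathbf n\int_{-k_0}^{k_0}t^2dt$. Let $\mathcal K$ be a fixed contour in the right half-plane enclosing all the slownesses $1/v_a(\mathbf n)$. We have

$$F=t^2\big[\mathsf A(\mathbf n)-\omega^2/t^2+O(|t|+|\omega|^2)\big].$$

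For small $k_0$, this matrix is invertible for complex $|t|\le k_0$ unless $t/\omega$ lies inside $\pm\mathcal K$.

Take $\omega$ on the positive imaginary axis, and deform the $t$ integral into the upper semicircle $|t|=k_0$ plus the loop $t=\omega\zeta$, $\zeta\in\mathcal K$. The semicircle is analytic in $\omega^2$ for $|\omega|\ll k_0$. On the loop, $F=\omega^2[\zeta^2\mathsf A(\mathbf n)-1+O(\omega)]$ and $t^2dt=\omega^3\zeta^2d\zeta$, so the loop is analytic in $\omega$.

This proves analyticity of $G$. No branch is followed individually, so acoustic degeneracies cause no difficulty. Since $G$ is real on the imaginary axis, its expansion has the form of Eq. (10).

Odd powers of $\omega$ come only from the loop. For balanced $f$, Eq. (A2) shows that its leading term is

$$\frac{\omega^3}{16\pi^3\rho}\int d\mathbf n\sum_a(\mathbf e_a\cdot P\mathbf n)^2\oint_{\mathcal K}\frac{\zeta^4d\zeta}{v_a^2\zeta^2-1}=\frac{i\omega^3}{4\pi\rho}\,\mathcal N[P],\tag{A3}$$

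because the contour integral equals $i\pi/v_a^5$. Hence $f^TG_1f=0$ and $f^TG_3f=R$. Since $\mathrm{Im}\,G\ge0$ at positive frequencies, $G_1\ge0$, and so $G_1f=0$.

Finally, the spectral theorem gives

$$\frac{f^T(G-G_0)f}{\omega^2}=\int\frac{\nu^2\,d\mu_f(\nu)}{\nu^2-\omega^2},$$

where $\mu_f$ is the spectral measure of $m^{1/2}H_0^{-1}f$. Monotone convergence along the imaginary axis yields $f^TG_2f=\int d\mu_f=M$.

## References

1. R. C. Zeller and R. O. Pohl, Phys. Rev. B **4**, 2029 (1971).
2. V. G. Karpov, M. I. Klinger, and F. N. Ignat'ev, Sov. Phys. JETP **57**, 439 (1983).
3. U. Buchenau, Yu. M. Galperin, V. L. Gurevich, D. A. Parshin, M. A. Ramos, and H. R. Schober, Phys. Rev. B **46**, 2798 (1992).
4. V. L. Gurevich, D. A. Parshin, and H. R. Schober, Phys. Rev. B **67**, 094203 (2003).
5. W. Schirmacher, G. Ruocco, and T. Scopigno, Phys. Rev. Lett. **98**, 025501 (2007).
6. E. Lerner and E. Bouchbinder, J. Chem. Phys. **155**, 200901 (2021); arXiv:2108.13859.
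7. A. Moriel, E. Lerner, and E. Bouchbinder, arXiv:2304.03661.
8. C. P. Flynn, Phys. Rev. **171**, 682 (1968).
9. J. C. Dyre, Rev. Mod. Phys. **78**, 953 (2006).
10. Z.-Y. Yang, Y.-J. Wang, and A. Zaccone, arXiv:2104.13740.
11. G. Kapteijns, D. Richard, and E. Lerner, Phys. Rev. E **101**, 032130 (2020); arXiv:1912.10930.
12. M. Suda, E. Lerner, and E. Bouchbinder, arXiv:2610.09619.
13. P. H. Dederichs and R. Zeller, "Dynamical properties of point defects in metals," in *Point Defects in Metals II* (Springer, Berlin, 1980), Sec. 4.
14. E. Lerner, Phys. Rev. E **93**, 053004 (2016).
15. J. Fabian and P. B. Allen, Phys. Rev. Lett. **79**, 1885 (1997); **82**, 1478 (1999).
16. V. Ehrlacher, C. Ortner, and A. V. Shapeev, Arch. Ration. Mech. Anal. **222**, 1217 (2016).
17. E. M. Stein, *Singular Integrals and Differentiability Properties of Functions* (Princeton University Press, Princeton, 1970), Chap. II.
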